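\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
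\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Mapping class groups and $p$-adic character varieties]{Non-ergodicity and domains of discontinuity for mapping class groups on $p$-adic character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-compact, simply connected, simple $p$-adic group and $\Sigma$ a closed surface of genus at least two. We show that the mapping class group of $\Sigma$ is never ergodic on the representations $\pi_1(\Sigma)\to G$ with dense image. In fact there is an open set of such representations containing no ergodic component of positive measure. So the $p$-adic analogue of Goldman's ergodicity conjecture fails, already for $\SL_2(\Qp)$. We also show that the action has a non-empty domain of discontinuity if and only if $G$ has rank at least two, although no representation of $\pi_1(\Sigma)$ in $G$ is Anosov.
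\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{itemize}
\item $k$ is a finite extension of $\Qp$, with $p$ arbitrary. Its absolute value $|\cdot|$ is the modulus of Haar measure, so a ball of radius $r$ has measure at most $r$.

\item For a matrix $A$ with entries $A(i,j)$, put $\|A\|=\max|A(i,j)|$. This norm is ultrametric and submultiplicative, and $\|A\|\geq1$ on $\SL_n(k)$. The entries of a diagonal matrix $D$ are written $D(i)$.

\item For $A\in\SL_n(k)$, put $\ell(A)=\lim_m\frac1m\log\|A^m\|$. An element of a group is \emph{elliptic} if it generates a bounded subgroup. In $\SL_n(k)$ this means $\ell(A)=0$.

\item $\bG$ is an absolutely almost simple, simply connected $k$-group, $G=\bG(k)$, and $\fg$ is its Lie algebra. The rank of $G$ is the $k$-rank. It is assumed to be at least $1$, which means that $G$ is not compact.

\item $\Sigma=\Gamma\backslash\HH$ is a closed oriented hyperbolic surface of genus $g\geq2$, and $\Mod(\Sigma)$ is its mapping class group.

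\item A \emph{curve} is an oriented closed geodesic, also viewed as a conjugacy class in $\Gamma$. Its length is $|\gamma|$, and $i(\cdot,\cdot)$ is the geometric intersection number.

\item $a\asymp b$ means that $a/b$ lies between two positive constants.
\end{itemize}

\section{Introduction}

To $\Sigma$ and $G$ one attaches three objects:
\begin{enumerate}
\item[-] the space $X$ of $G$-conjugacy classes of representations $\rho:\Gamma\to G$ with Zariski dense image, a $k$-analytic manifold of dimension $(2g-2)\dim\bG$;
\item[-] the measure on $X$ defined by Goldman's symplectic form \cite{Go84};
\item[-] the subset $X^{\rm dense}\subset X$ of representations whose image is dense for the $p$-adic topology.
\end{enumerate}
The group $\Mod(\Sigma)$ acts on $X$ and preserves both the measure and $X^{\rm dense}$.

For real Lie groups two kinds of behaviour are familiar. If the group is compact, the action is ergodic on each component of the character variety, by Goldman \cite{Go97} and Pickrell--Xia \cite{PX}. On Teichm\"uller space, and more generally on Anosov representations, it is properly discontinuous \cite{La}. Goldman \cite[Conjecture 3.1]{Go06} conjectured that for $\PSL_2(\mathbb R)$ the action is ergodic on every component other than the two Teichm\"uller components. We refer to \cite{MW} for genus two and to \cite{Lin}, \cite{Wan} for recent work in higher genus.

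Over $p$-adic fields the corresponding problem for free groups has the following answer.

\begin{theorem}[Glasner, \cite{Gl}]\label{glasner}
For $n\geq3$, the group $\Aut(F_n)$ acts ergodically on the set of homomorphisms $F_n\to\PSL_2(k)$ with dense image.
\end{theorem}

This is false over $\mathbb R$ and $\mathbb C$, by Minsky \cite{Mi}. For closed surfaces there is a further reason to expect more ergodicity over $k$ than over $\mathbb R$. An Anosov representation would embed the circle $\partial\Gamma$ in a flag variety of $G$, which is totally disconnected. So the usual source of proper actions is absent. The $p$-adic form of Goldman's problem is then the following. In (a) we allow countably many pieces, to leave room for characteristic classes.

\begin{question}\label{question}
(a) Is $X^{\rm dense}$, up to a null set, a countable union of invariant subsets on which $\Mod(\Sigma)$ acts ergodically?

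(b) Does $\Mod(\Sigma)$ act properly discontinuously on some non-empty invariant open subset of $X$?
\end{question}

As far as we know, earlier work on $p$-adic mapping class group dynamics concerns integral points or Markov surfaces. See Cantat--Jang \cite{CJ} for orbit closures and stationary measures, and Jang \cite{Ja} for Fatou domains over $\mathbb C_p$ in the case of the four-holed sphere. We answer both parts of Question \ref{question} for all $G$, $k$ and $g$.

\begin{theorem}[\S\ref{sub-A}]\label{thmA}
There are a non-empty invariant open set $U\subset X$, contained in $X^{\rm dense}$, and a $\Mod(\Sigma)$-invariant analytic function $f:U\to k$ whose fibres have measure zero. In particular, the action is not ergodic on any invariant subset of $U$ of positive measure.
\end{theorem}

\begin{theorem}[\S\ref{sub-B}, \S\ref{sub-C}]\label{thmB}
(i) If $G$ has rank at least $2$, then $\Mod(\Sigma)$ acts properly discontinuously on a non-empty invariant open subset of $X$.

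(ii) If $G$ has rank $1$, then every point of $X$ is recurrent under some Dehn twist, and there is no such open subset.
\end{theorem}

The idea of controlling only the simple curves goes back to Minsky's primitive stable representations \cite{Mi}. For closed surfaces it was used by Tholozan--Wang \cite{TW} in $\SL_{2d}(\mathbb C)$, $d\geq2$, and by Remfort-Aurat \cite{Re} in $\mathrm{PU}(2,1)$. The domains in \cite{TW} are enlargements of the Anosov locus, which is empty here. An open set of quasi-isometric embeddings would also give a domain of discontinuity. See \cite{FLSS} and \cite{Ts} for the problem of embedding groups discretely over non-archimedean fields. We know of no such embedding of $\Gamma$ in a group of rank two, and we make no claim about discreteness in Theorem \ref{thmB}.

Both theorems rest on a rigidity property of ultrametric norms (Proposition \ref{rigid}). If $\|\rho\|$ is multiplicative up to a constant along simple geodesics, then the function $\gamma\mapsto\ell(\rho(\gamma))$ on simple curves does not change under small deformations of $\rho$. No gap between singular values is required. This allows us to build examples in $\SL_2$, $\SL_2\times\SL_2$ or $\SL_3$ and then to deform them in $G$. In $\SL_2$ we build a representation whose elliptic simple curves are exactly those of a given pants decomposition. The traces of these curves give $f$. Two such representations, for pants decompositions which fill $\Sigma$, treat the relative root systems $C_n$ and $BC_n$ in Theorem \ref{thmB}.

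All other types require $\SL_3$, which is the hardest case. We glue two Schottky groups along a separating curve by a bulging deformation in the sense of \cite{Go13}. For certain twisting numbers the matrix attached to a crossing has two leading entries of the same size, and these might cancel. However, all crossings of a \emph{simple} curve have nearly the same twisting number, so a bad crossing is always followed by a good one. The possible cancellations then involve only four points of two thin limit sets, and a generic gluing avoids all of them.

Section \ref{sec-prep} contains the rigidity property and a criterion for applying it. The examples are built in Sections \ref{sec-2} and \ref{sec-3}, and are moved into $G$ in Section \ref{sec-G}. The two theorems are deduced in Section \ref{sec-proof}.

\section{Preparations on holonomy along simple curves}\label{sec-prep}

Throughout this section, $\rho:\Gamma\to\SL_n(k)$ is a representation.

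\subsection{Straight representations}

Fix a bounded set $F\subset\HH$ meeting each $\Gamma$-orbit exactly once. For $x\in\HH$ define $[x]\in\Gamma$ by $x\in[x]F$, and put
\[N(x,y)=N_\rho(x,y)=\|\rho([x]^{-1}[y])\|.\]
Then $N(x,z)\leq N(x,y)N(y,z)$. Moving $x$ and $y$ a bounded distance changes $N(x,y)$ by a bounded factor.

An oriented geodesic, or geodesic segment, is \emph{$C$-straight} if
\[N(x,y)N(y,z)\leq C\,N(x,z)\]
whenever $x,y,z$ lie on it in this order. We call $\rho$ \emph{straight} if, for one constant $C$, all lifts of all simple curves are $C$-straight.

\begin{proposition}\label{rigid}
If $\rho$ is straight, it has a neighbourhood in $\Hom(\Gamma,\SL_n(k))$ in which every $\rho'$ satisfies $\ell(\rho'(\gamma))=\ell(\rho(\gamma))$ for all simple curves $\gamma$.
\end{proposition}

\begin{proof}
The set $S$ of elements $[x]^{-1}[y]$ with $d(x,y)\leq1$ is finite. Take the neighbourhood defined by $\|\rho'(s)-\rho(s)\|<C^{-2}$ for $s\in S$.

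Let $x$ lie on the axis of a simple element $\gamma$. Cut the segment from $x$ to $\gamma^mx$ into pieces of length at most $1$. This writes $w=[x]^{-1}\gamma^m[x]$ as $s_1\cdots s_r$ with $s_i\in S$. Put $E_i=\rho'(s_i)-\rho(s_i)$ and expand
\[\rho'(w)=(\rho(s_1)+E_1)\cdots(\rho(s_r)+E_r).\]
A term containing $j\geq1$ of the $E_i$ has the form $\rho(w_0)E_{i_1}\rho(w_1)\cdots E_{i_j}\rho(w_j)$, where $w=w_0s_{i_1}w_1\cdots s_{i_j}w_j$. Using straightness $2j$ times, and $\|\rho(s_i)\|\geq1$, we get
\[\|\rho(w_0)\|\cdots\|\rho(w_j)\|\leq C^{2j}\|\rho(w)\|.\]
So this term has norm less than $\|\rho(w)\|$. The ultrametric inequality gives $\|\rho'(w)\|=\|\rho(w)\|$, and we let $m\to\infty$.
\end{proof}

\subsection{Broken paths}

Let $P$ be a finite set of disjoint simple curves, each with a base point. Their lifts to $\HH$ are called \emph{walls}. An \emph{arc} is an oriented geodesic segment in $\Sigma$ which meets $P$ exactly at its endpoints, and does so orthogonally. We complete each arc $\alpha$, once and for all, to a path $\hat\alpha$ between base points, by adding at each end less than one turn along $P$.

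Let $\gamma$ be a curve crossing $P$. A lift $\tilde\gamma$ crosses walls $W_i$, $i\in\Z$, in this order. Let $c_i\in P$ be the image of $W_i$. Put $\eps_i=1$ if the crossing is from left to right, and $\eps_i=-1$ otherwise. The common perpendicular from $W_i$ to $W_{i+1}$ lifts an arc $\alpha_i$. The lifts of $\hat\alpha_{i-1}$ and $\hat\alpha_i$ are joined by a segment of $W_i$ covering $c_i^{n_i}$, for some $n_i\in\Z$. This gives a periodic \emph{broken path}
\begin{equation}\label{broken}
\cdots c_i^{n_i}\,\hat\alpha_i\,c_{i+1}^{n_{i+1}}\,\hat\alpha_{i+1}\cdots.
\end{equation}
Its \emph{vertices} are the endpoints of the displayed factors. One period of it is freely homotopic to $\gamma$.

\begin{lemma}\label{geometry}
There is a constant $L$, depending only on $\Sigma$ and $P$, with the following properties.

(i) The successive vertices of \eqref{broken} lie within $L$ of a monotone sequence of points of $\tilde\gamma$.

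(ii) If $\gamma$ is simple, then each $\alpha_i$ is properly homotopic to an embedded arc in the surface cut along $P$. Moreover $|\eps_in_i-\eps_jn_j|\leq L$ whenever $c_i=c_j$.
\end{lemma}

\begin{proof}
The distance between distinct walls is bounded below. Hence the orthogonal projection of one wall to another has bounded length.

(i) Let $z_i=\tilde\gamma\cap W_i$. Join $z_i$ to $z_{i+1}$ by following $W_i$, the common perpendicular, and $W_{i+1}$. This path has two right angles, and the length of its middle side is bounded below. So it is a uniform quasi-geodesic, and (i) follows from the Morse lemma.

(ii) The embedded arc is the image of $[z_i,z_{i+1}]$. For the second assertion, take $W_i$ to be the imaginary axis in the upper half plane, oriented upwards. Let $-a<0<b$ be the endpoints of $\tilde\gamma$. The neighbouring wall on the right, $W_{i+1}$ or $W_{i-1}$, separates $W_i$ from $b$. Its projection to $W_i$ therefore contains the point at height $b$, as well as the foot of the common perpendicular. The same holds on the left with $a$. Thus
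\[\eps_in_i|c_i|=\log(b/a)+O(1).\]
Let a second lift of $\gamma$ cross $W_i$, with endpoints $-a'<0<b'$. Translating it by the stabilizer of $W_i$, we may assume $a\leq a'\leq e^{|c_i|}a$. Lifts of $\gamma$ do not cross, so $b\leq b'\leq e^{|c_i|}b$. Hence $\log(b/a)$ and $\log(b'/a')$ differ by at most $|c_i|$.
\end{proof}

We shall define representations by gluing. Take a local system on the surface cut along $P$, with a basis of the fibre at both copies of each base point. Assume that the holonomy of each $c\in P$ has the same diagonal matrix $h$ on both sides. Choose a diagonal matrix $t$, and declare it to be the holonomy for crossing a base point from left to right. This defines a local system on $\Sigma$, hence a representation $\rho$ up to conjugacy. We multiply holonomies in the order in which paths are traversed. The holonomy along \eqref{broken} is then
\begin{equation}\label{product}
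\cdots D_iA_iD_{i+1}A_{i+1}\cdots,\qquad D_i=t^{\eps_i}h^{n_i},
\end{equation}
where $A_i$ is the holonomy of $\hat\alpha_i$. For vertices $x,y$ in this order, $N_\rho(x,y)$ is comparable to the norm of the part of \eqref{product} between them.

\subsection{A criterion for straightness}

The next lemma is an ultrametric form of the ping-pong argument for proximal matrices.

\begin{lemma}\label{pingpong}
Let $0<\kappa\leq1$. Let $\Delta_i$ and $B_i$ $(i\in\Z)$ be invertible matrices, with $\Delta_i$ diagonal. Suppose there are indices $\nu_i$ such that
\[|\Delta_i(\nu)|<\kappa^2|\Delta_i(\nu_i)|\quad(\nu\neq\nu_i),\qquad|B_i(\nu_i,\nu_{i+1})|\geq\kappa\|B_i\|.\]
Give $\Delta_i$ the weight $\|\Delta_i\|$ and $B_i$ the weight $|B_i(\nu_i,\nu_{i+1})|$. Then a product of consecutive terms of $\cdots\Delta_iB_i\Delta_{i+1}B_{i+1}\cdots$ has norm between $\Pi$ and $\kappa^{-2}\Pi$, where $\Pi$ is the product of their weights.
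\end{lemma}

\begin{proof}
The entries of $\Delta_aB_a\cdots B_{b-1}\Delta_b$ are sums over sequences of indices. The sequence $(\nu_i)$ contributes a term of absolute value $\Pi$. Suppose a sequence differs from $(\nu_i)$ in $j\geq1$ places. Its diagonal factors multiply the absolute value by less than $\kappa^{2j}$. At most $2j$ of its other factors change, and each grows by at most $\kappa^{-1}$. So its contribution is smaller than $\Pi$, and the norm is exactly $\Pi$.

If a product begins or ends with some $B_i$, removing these factors gives the upper bound. Adjoining the neighbouring diagonal factors gives the lower bound.
\end{proof}

\begin{corollary}\label{criterion}
Let $\rho$ be obtained by gluing. Assume that the walls, and the lifts of the arcs occurring in simple curves, are uniformly straight in both directions. Assume there is a $\kappa$ such that, for each simple curve $\gamma$ crossing $P$, the product \eqref{product} can be bracketed as $\cdots\Delta_iB_i\cdots$ so that:
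\begin{enumerate}
\item[(a)] the hypotheses of Lemma \ref{pingpong} hold;
\item[(b)] each bracket has at most three factors, and its norm is at least $\kappa$ times the product of their norms.
\end{enumerate}
Then the lifts of these curves are uniformly straight.
\end{corollary}

\begin{proof}
Mark the points of $\tilde\gamma$ given by Lemma \ref{geometry}(i). They cut $\tilde\gamma$ into segments corresponding to the factors of \eqref{product}. The endpoints of such a segment are at bounded distance from those of a lifted arc or of a segment of a wall. By convexity of the distance function, these segments are uniformly straight.

Let $x,y,z$ lie in this order on $\tilde\gamma$. Form the chain consisting of $x,y,z$ and all marked points of the brackets containing them. We claim that $\log N$ is additive along this chain up to a uniform constant. Indeed, cutting at the ends of these brackets costs a bounded amount by Lemma \ref{pingpong}. Cutting them into factors costs a bounded amount by (b). Cutting the factors at $x,y,z$ costs a bounded amount by the first paragraph. Since $\log N$ satisfies the triangle inequality, it is also additive up to that constant along the subchain $x,y,z$.
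\end{proof}

\section{The representations in $\SL_2$}\label{sec-2}

Here we attach a straight representation to each pants decomposition.

\begin{proposition}\label{sl2}
Let $P$ be a pants decomposition of $\Sigma$. There is a straight, Zariski dense representation $\rho_P:\Gamma\to\SL_2(k)$ such that $\rho_P(c)$ is elliptic of infinite order for $c\in P$, and $\ell(\rho_P(\gamma))\geq i(\gamma,P)$ for every simple curve $\gamma$.
\end{proposition}

\begin{proof}
Choose $\lambda\in k$ with $|\lambda|=1$ which is not a root of unity, and put $h=\diag(\lambda,\lambda^{-1})$. The group of a pair of pants is free on two boundary loops $a,b$, and the third boundary loop is $(ab)^{-1}$. Represent it by
\[a\mapsto\smatr{\lambda}{1}{0}{\lambda^{-1}},\qquad b\mapsto\smatr{\lambda}{0}{x}{\lambda^{-1}},\qquad x=\lambda+\lambda^{-1}-\lambda^2-\lambda^{-2}.\]
All three boundary loops have eigenvalues $\lambda^{\pm1}$. So, with either orientation, they are conjugate to $h$ in $\SL_2(k)$. A common eigenvector would give a relation $\lambda^{\pm1}\lambda^{\pm1}\lambda^{\pm1}=1$, so the representation is absolutely irreducible. Its image is infinite. It does not normalize a torus, since two boundary loops would then have trace $0$. Hence it is Zariski dense.

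Put this local system on every pair of pants, with bases in which the curves of $P$ have holonomy $h$. Up to proper homotopy, a pair of pants contains finitely many essential embedded arcs. Let $\alpha$ be one of them, and $A$ the holonomy of $\hat\alpha$.

If $\alpha$ joins two different boundary circles, the image of the pants group is generated by $h$ and $AhA^{-1}$. By irreducibility, no entry of $A$ is zero. If $\alpha$ returns to the same boundary circle, the image is generated by $h$ and $A$. Then both off-diagonal entries of $A$ are non-zero. Choose $0<\kappa\leq1$ such that all these non-zero entries have absolute value at least $\kappa\|A\|$.

Now glue by $t=\diag(\tau,\tau^{-1})$, where $\log(\kappa|\tau|)\geq1$. Let $\gamma$ be a simple curve crossing $P$. In \eqref{product} take $\Delta_i=D_i$ and $B_i=A_i$, with $\nu_i=1$ if $\eps_i=1$ and $\nu_i=2$ otherwise. The entries of $D_i$ have absolute values $|\tau|^{\pm1}$. If $\alpha_i$ returns to the same boundary circle, then $\eps_{i+1}=-\eps_i$, so the position $(\nu_i,\nu_{i+1})$ is off the diagonal. By Lemma \ref{geometry}(ii), the hypotheses of Lemma \ref{pingpong} therefore hold. A period contains $i(\gamma,P)$ crossings, so
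\[\ell(\rho_P(\gamma))\geq i(\gamma,P)\log(\kappa|\tau|)\geq i(\gamma,P).\]

The function $N$ is bounded on pairs of points of a wall, and the arcs in question have bounded length. So Corollary \ref{criterion} applies. A simple curve not crossing $P$ is a curve of $P$ up to orientation, and its lifts are walls. Thus $\rho_P$ is straight.
\end{proof}

Two filling multicurves classically give a proper action of $\Gamma$ on a product of two trees of infinite valence; see \cite{FLSS}. The following is a substitute for simple curves.

\begin{corollary}\label{pair}
Let $P,Q$ be pants decompositions with no common curve which together fill $\Sigma$. Then $(\rho_P,\rho_Q)$ is Zariski dense in $\SL_2\times\SL_2$, and there is $\eta>0$ such that
\[\ell(\rho_P(\gamma))+\ell(\rho_Q(\gamma))\geq\eta|\gamma|\quad\text{for all simple }\gamma.\]
\end{corollary}

\begin{proof}
The complement of $P\cup Q$ consists of finitely many bounded polygons. Hence $i(\gamma,P)+i(\gamma,Q)\geq\eta|\gamma|$ for some $\eta>0$. If the pair were not Zariski dense, Goursat's lemma would make $\rho_P$ and $\rho_Q$ conjugate in $\mathrm{PGL}_2(\bar k)$. But a curve of $P$ is elliptic for $\rho_P$ and not for $\rho_Q$.
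\end{proof}

\section{The representation in $\SL_3$}\label{sec-3}

The goal of this section is the following statement.

\begin{proposition}\label{sl3}
There are a straight, Zariski dense representation $\rho:\Gamma\to\SL_3(k)$ and $\eta>0$ such that $\ell(\rho(\gamma))\geq\eta|\gamma|$ for every simple curve $\gamma$.
\end{proposition}

Two lemmas on the pieces to be glued come first.

\subsection{Thin Schottky groups}

We use a non-archimedean version of shear coordinates, with all shears equal.

\begin{lemma}\label{schottky}
Let $Y$ be a compact orientable surface of genus $g'\geq1$ with one boundary circle, oriented in either way. Let $x\in k$ with $|x|>1$. There is a homomorphism $\sigma:\pi_1(Y)\to\SL_2(k)/\{\pm1\}$ such that:

(i) the boundary loop maps to $\pm\diag(\lambda,\lambda^{-1})$, where $\lambda=x^{12g'-6}$;

(ii) an orbit map to the Bruhat--Tits tree is a quasi-isometric embedding;

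(iii) for each $m$, the limit set in $\mathbb P^1(k)$ is covered by $O(2^m)$ balls of radius $O(|x|^{-2m})$.
\end{lemma}

\begin{proof}
Write $\PSL_2(\Z)=\langle s,r\mid s^2=r^3=1\rangle$, with $sr$ parabolic. An ideal triangulation of the interior of $Y$ has $4g'-2$ triangles. It identifies $\pi_1(Y)$ with a subgroup of index $12g'-6$ in $\PSL_2(\Z)$ having one cusp. So the boundary loop is conjugate to $(sr)^{\pm(12g'-6)}$. Define
\[\sigma(s)=\pm\smatr{0}{x}{-x^{-1}}{0},\qquad\sigma(r)=\pm\smatr{0}{-1}{1}{1}.\]
Then
\[\sigma(sr)=\pm\smatr{x}{x}{0}{x^{-1}},\qquad\sigma(sr^{-1})=\pm\smatr{x}{0}{x^{-1}}{x^{-1}}.\]
After division by $\pm x$, both matrices are integral and their reductions fix the first basis vector. So every product of $m$ of them has norm $|x|^m$.

Let $o$ be the standard vertex of the tree. The distance from $o$ to $uo$ is proportional to $\log\|u\|$. Every element of $\PSL_2(\Z)$ is a product of the elements $sr^{\pm1}$, up to bounded factors at both ends. This proves (ii).

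The norm formula also shows that the prefixes $w_m$ of an infinite word in $sr^{\pm1}$ send $o$ to successive points of a geodesic ray. The end of this ray lies in the shadow of $\sigma(w_m)o$, which is a ball of radius $|x|^{-2m}$. The limit set consists of these ends and their images under $\sigma(r^{\pm1})$. This proves (iii). A conjugation in $\SL_2(k)$ gives (i) and preserves (ii) and (iii).
\end{proof}

Let $P=\{c\}$, where $c$ separates $\Sigma$ into $Y_1$ of genus $1$ and $Y_2$ of genus $g-1$. Fix $y\in k$ with $|y|>4$. Apply Lemma \ref{schottky} to $Y_1$ with $x=y^{2g-3}$, and to $Y_2$ with $x=y$. We obtain $\sigma_1$ and $\sigma_2$ with the same $\lambda=y^{12g-18}$. Compose them with
\[\Sym^2:\begin{pmatrix}u_1&u_2\\u_3&u_4\end{pmatrix}\longmapsto
\begin{pmatrix}u_1^2&u_1u_2&u_2^2\\2u_1u_3&u_1u_4+u_2u_3&2u_2u_4\\u_3^2&u_3u_4&u_4^2\end{pmatrix}.\]
The curve $c$ now has holonomy $h=\diag(\lambda^2,1,\lambda^{-2})$ on both sides. An \emph{arc matrix} is a matrix $A=\Sym^2\sigma_j(\hat\alpha)$, for an arc $\alpha$ in $Y_j$. Its \emph{outer entries} are the eight entries other than $A(2,2)$.

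\begin{lemma}\label{entries}
There are $0<\kappa_0\leq1$ and a compact set $E\subset k^\times$ of measure zero, stable under $z\mapsto-z$ and $z\mapsto z^{-1}$, with the following properties.

(i) Every outer entry of an arc matrix $A$ has absolute value at least $\kappa_0\|A\|$.

(ii) Let each of $z,z'$ be a quotient of two outer entries in one row, or in one column, of some arc matrix. Then $zz'\in E$.
\end{lemma}

\begin{proof}
Let $W$ be the wall through a chosen lift of the base point, and put $u=\sigma_j(\hat\alpha)$. The common perpendiculars from $W$ to $\hat\alpha W$ and to $\hat\alpha^{-1}W$ start within $|c|$ of this lift. So the endpoints of these two walls lie in a compact subset of $\partial\HH\setminus\partial W$ which does not depend on $\alpha$.

By Lemma \ref{schottky}(ii), there is a continuous equivariant injection from $\partial\pi_1(Y_j)$ to $\mathbb P^1(k)$. It sends $\partial W$ to $\{0,\infty\}$. Hence the four points
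\[u(\infty)=u_1/u_3,\quad u(0)=u_2/u_4,\quad u^{-1}(\infty)=-u_4/u_3,\quad u^{-1}(0)=-u_2/u_1\]
lie in a fixed compact set $\Lambda\subset k^\times$, contained in the union of the two limit sets. In particular $|u_i|\asymp\|u\|$ for all $i$, which gives (i).

For (ii), take
\[E=\{\pm2^az_1z_2z_3z_4:\ a\in\Z,\ -2\leq a\leq2,\ z_i\in\Lambda\cup\Lambda^{-1}\cup\{1\}\}.\]
By Lemma \ref{schottky}(iii), this set is covered by $O(16^m)$ balls of radius $O(|y|^{-2m})$. It has measure zero because $|y|>4$.
\end{proof}

\subsection{The gluing}

The set $\lambda^{\Z}E$ has measure zero and is closed in $k^\times$. Choose $t_0=\diag(\tau_1,\tau_2,\tau_3)\in\SL_3(k)$ with $\tau_i/\tau_j\notin\lambda^{\Z}E$ for all $i\neq j$. Then
\[E'=\bigcup_{i\neq j}(\tau_i/\tau_j)\lambda^{\Z}E\]
is closed in $k^\times$ and does not contain $-1$. So there is $0<\kappa_1\leq1$ with
\begin{equation}\label{nocancel}
|1+z|\geq\kappa_1\max(1,|z|)\qquad(z\in E').
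\end{equation}
Put $\kappa=\kappa_0^2\kappa_1$. Let $\rho$ be obtained by gluing with
\[t=t_0\diag(\lambda^{-M},\lambda^{2M},\lambda^{-M}),\]
where $M$ is a large integer. Note that $E'$ and $\kappa$ do not depend on $M$.

\begin{proof}[Proof of Proposition \ref{sl3}]
Consider first a geodesic segment in the closure of a lift of $Y_j$. There $\log N_\rho$ agrees, up to a bounded error, with a multiple of the distance between the corresponding orbit points in the tree. By Lemma \ref{schottky}(ii), the segment maps to a uniform quasi-geodesic of the tree. Distance along such a path is additive up to a constant. Hence the walls, the lifts of arcs, and the lifts of curves not crossing $c$ are uniformly straight. The same lemma gives $\eta_0,C_0>0$, independent of $M$, such that $\ell(\rho(\gamma))\geq\eta_0|\gamma|$ for those curves and
\begin{equation}\label{arclength}
\log\|A\|\geq\eta_0|\alpha|-C_0
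\end{equation}
for the matrix $A$ of any arc $\alpha$.

Now let $\gamma$ be a simple curve crossing $c$. Since $c$ separates, the signs $\eps_i$ alternate. Put $m_i=\eps_in_i$ and $T_m=th^m$, so that $D_i=T_{m_i}^{\eps_i}$. Lemma \ref{geometry}(ii) gives $|m_i-m_0|\leq L$ for all $i$. Call $\log|z|/\log|\lambda|$ the \emph{size} of $z$. The entries of $T_m$ have sizes
\begin{equation}\label{sizes}
(2m-M,\ 2M,\ -2m-M)+O(1).
\end{equation}
Here and below, $O(1)$ is independent of $M$ and $\gamma$. Define a sign $\eps$ and indices $\nu,\mu$ by the following table.
\[\begin{array}{c|ccc}
&\eps&\nu&\mu\\\hline
-M\leq m_0\leq M&+1&2&2\\
m_0>M&-1&3&3\\
m_0<-M&-1&1&1
\end{array}\]
From \eqref{sizes} one reads off two facts.
\begin{enumerate}
\item[(1)] If $\eps_i=\eps$, the size of $D_i(\nu)$ exceeds the sizes of both other entries of $D_i$ by at least $M-O(1)$.
\item[(2)] If $\eps_i=-\eps$, the size of $D_i(\mu)$ is smaller than that of the largest entry of $D_i$ by at least $M-O(1)$.
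\end{enumerate}

We bracket \eqref{product} as follows. The diagonal terms are the $D_i$ with $\eps_i=\eps$. Between two of them stands a product $B=ADA'$, where $A,A'$ are arc matrices and $D$ is as in (2). We claim that, for large $M$,
\begin{equation}\label{key}
|B(\nu,\nu)|\geq\kappa\|A\|\,\|D\|\,\|A'\|.
\end{equation}
Indeed, $B(\nu,\nu)=b_1+b_2+b_3$ with $b_j=A(\nu,j)D(j)A'(j,\nu)$. Let $j,j'$ be the two indices other than $\mu$. Since $\mu=\nu$, the terms $b_j$ and $b_{j'}$ involve only outer entries of $A$ and $A'$. By (2) and Lemma \ref{entries}(i),
\[\max(|b_j|,|b_{j'}|)\geq\kappa_0^2\|A\|\,\|D\|\,\|A'\|.\]
We have $D(j)/D(j')\in(\tau_j/\tau_{j'})^{\pm1}\lambda^{\Z}$, so $b_j/b_{j'}\in E'$ by Lemma \ref{entries}(ii). By \eqref{nocancel}, $|b_j+b_{j'}|$ is at least the right side of \eqref{key}. By (2), $|b_\mu|$ is smaller than that when $M$ is large. This proves the claim.

For large $M$, (1) and \eqref{key} give both hypotheses of Corollary \ref{criterion}, with all $\nu_i$ equal to $\nu$. So $\rho$ is straight.

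By Lemma \ref{pingpong} and \eqref{key}, summing over one period,
\[\ell(\rho(\gamma))\geq\sum_i\bigl(\log\|D_i\|+\log\|A_i\|+\log\kappa\bigr).\]
By \eqref{sizes}, the largest entry of $T_m^{\pm1}$ has size at least $M+\frac23|m|-O(1)$. Together with \eqref{arclength}, this shows for large $M$ that the sum is at least a positive constant times $\sum_i(1+|n_i|+|\alpha_i|)$. One period of the broken path is homotopic to $\gamma$, so its length is at least $|\gamma|$. Hence $\ell(\rho(\gamma))\geq\eta|\gamma|$ for a uniform $\eta>0$.

Finally, the Zariski closure of the image contains $\SO_3=\Sym^2(\SL_2)$ and its conjugate by $t$ or $t^{-1}$. A diagonal element of the normalizer of $\SO_3$ has middle entry of absolute value $1$, so these two subgroups differ for large $M$. Since $\mathfrak{so}_3$ is a maximal subalgebra of $\mathfrak{sl}_3$, the representation is Zariski dense.
\end{proof}

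\section{Passage to the group $G$}\label{sec-G}

We now embed the examples in $G$ and deform them to representations with large image.

\subsection{Subgroups of small rank}

\begin{lemma}\label{subgroups}
There are a $k$-homomorphism $\iota:\bH\to\bG$ with finite kernel and a $k$-representation $V:\bG\to\SL_n$ of type (a) below. If $G$ has rank at least $2$, there is also such a pair of type (b) or of type (c).
\begin{enumerate}
\item[(a)] $\bH=\SL_2$, $V=\Ad$, and $\|V\iota(u)\|\asymp\|u\|^2$.
\item[(b)] $\bH=\SL_3$, $V=\Ad$, and $\|V\iota(u)\|\asymp\|u\|\,\|u^{-1}\|$.
\item[(c)] $\bH=\SL_2\times\SL_2$, and $\|V\iota(u,u')\|\asymp(\|u\|\,\|u'\|)^m$ for some $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the root system of a maximal split torus. It is irreducible. By \cite[Th\'eor\`eme 7.2]{BT}, the torus lies in a split reductive subgroup whose roots are the $\beta\in\Phi$ with $2\beta\notin\Phi$. We take $\iota$ inside this subgroup. By the Cartan decomposition of $\bH(k)$, it suffices to check the estimates on diagonal matrices. There they are statements about weights.

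If $\theta$ is a root of maximal length, then $\langle\beta,\theta^\vee\rangle\in\{0,\pm1\}$ for all roots $\beta\neq\pm\theta$. So the $\SL_2$ attached to $\theta$ gives (a).

Assume that the rank is at least $2$ and that $\Phi$ is not of type $C_r$ or $BC_r$ (we count $B_2$ as $C_2$). Then the long roots contain a subsystem of type $A_2$, which defines $\iota$. By the previous paragraph, each weight of $\SL_3$ on $\fg$ is zero, a root, or a weight of the standard representation or its dual. On the dominant chamber all of these are bounded by the highest root. This gives (b).

In the remaining cases the roots are $\pm e_i\pm e_j$, $\pm2e_i$, and possibly $\pm e_i$. Use the commuting copies of $\SL_2$ attached to $2e_1$ and $2e_2$. Let $\mathfrak u$ be the sum of the root spaces whose roots have positive inner product with $e_1+e_2$, and put $d=\dim\mathfrak u$. Let $V$ be the subrepresentation of $\Lambda^d\fg$ generated by the line $\Lambda^d\mathfrak u$. Its highest weight is $m(e_1+e_2)$ for some $m>0$. All its weights lie in the convex hull of the points $m(\pm e_i\pm e_j)$, $i\neq j$. So their coefficients on $e_1$ and $e_2$ lie in $[-m,m]$, which gives (c).
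\end{proof}

\subsection{Deformation to full representations}

Call $\rho:\Gamma\to G$ \emph{full} if $\Ad\rho(\Gamma)$ spans $\End_k(\fg)$ over $\Qp$. This is an open condition.

\begin{lemma}\label{dense}
A full representation with unbounded image is Zariski dense. If its image also contains an elliptic element of infinite order, then the image is dense in $G$.
\end{lemma}

\begin{proof}
A $\Qp$-subspace of $\fg$ stable under $\Ad\rho(\Gamma)$ is $0$ or $\fg$. Applied to the Lie algebra of the Zariski closure, this gives the first assertion. In the second situation, the closure of the image is a $p$-adic Lie group containing an infinite compact subgroup. Its Lie algebra is then $\fg$, so it is open. An unbounded open subgroup of $G$ equals $G$. This is a theorem of Tits \cite[Theorem (T)]{Pr}, combined with the Kneser--Tits property over $k$ \cite[Theorem 7.6]{PR}.
\end{proof}

We shall use J.~Li's theorem \cite{Li} that the variety $\Hom(\Gamma,\bG)$ is geometrically irreducible when $\bG$ is semisimple and simply connected and $g\geq2$. We also use Kuranishi's theorem \cite{Ku} that a semisimple Lie algebra in characteristic zero is generated by two elements.

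The next result fails for some real groups. Kim--Pansu \cite{KP} study that case by means of the same quadratic obstruction. Over $k$ the obstruction can be overcome, because quadratic forms in five or more variables are isotropic.

\begin{proposition}\label{flexible}
Let $\rho_0:\Gamma\to G$ have connected semisimple Zariski closure $\bH$. Assume that its projection to each $k$-simple factor of the adjoint group of $\bH$ is unbounded. Then $\rho_0$ is a limit of full representations.
\end{proposition}

\begin{proof}
\emph{Step 1: reducing the centralizer to a torus.} Let $\bZ$ be the identity component of the centralizer of $\bH$. It is reductive. Let $\bZ_0$ be its connected centre, and let $\fz$, $\fz_0$ be the Lie algebras. Choose a surjection $\Gamma\to F_2$. Send the two free generators to the exponentials of small multiples of two generators of $[\fz,\fz]$. This gives $\sigma:\Gamma\to\bZ(k)$ with bounded image, as close to the trivial representation as we like. Put $\rho_1=\rho_0\sigma$.

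The Zariski closure of the image of $(\rho_0,\sigma)$ contains $\bH\times1$. Otherwise, by Goursat's lemma, the projection of $\rho_0$ to some simple factor would be the composite of $\sigma$ with a $k$-morphism, and so would be bounded. Let $\Gamma$ act on $\fg$ through $\rho_1$. We conclude that $H^0(\Gamma,\fg)=\fz_0$. Poincar\'e duality gives $H^2(\Gamma,\fg)=\fz_0^*$.

\emph{Step 2: reaching a smooth point.} By the implicit function theorem, $\Hom(\Gamma,G)$ is, near $\rho_1$, the zero set of an analytic map $\Psi$ from a neighbourhood of $0$ in $Z^1(\Gamma,\fg)$ to $H^2(\Gamma,\fg)$. It has the form $\Psi=q+(\text{terms of degree}\geq3)$, where $q(v)$ is half the cup product $[v,v]$; see \cite{Go84}. The map $q$ factors through $H^1(\Gamma,\fg)$.

Over $\bar k$, decompose $\fg=\bigoplus_\chi\fg_\chi$ under $\bZ_0$, and decompose $H^1$ accordingly. Let $\omega$ be the symplectic form on $H^1$. It pairs $H^1(\Gamma,\fg_\chi)$ perfectly with $H^1(\Gamma,\fg_{-\chi})$. Invariance of the Killing form gives, up to a non-zero constant,
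\[q(v)=\sum_{\{\pm\chi\},\ \chi\neq0}\omega(v_\chi,v_{-\chi})\,d\chi\ \in\ \fz_0^*\otimes\bar k.\]
For $\chi\neq0$ the $\bH$-module $\fg_\chi$ has no invariants. So, if it is non-zero, it has dimension at least $2$, and
\[\dim H^1(\Gamma,\fg_\chi)\geq(2g-2)\dim\fg_\chi\geq4.\]

Let $k'$ be the field of definition of the pair $\{\pm\chi\}$. The space $H^1(\Gamma,\fg_\chi\oplus\fg_{-\chi})$ and the line spanned by $d\chi$ are defined over $k'$. The corresponding summand of $q$ is thus a non-degenerate quadratic form over $k'$ in at least $8$ variables. It has a non-zero isotropic vector. Choose one for each Galois orbit of pairs, and let $v$ be the sum of these vectors and their conjugates. Then $v$ is $k$-rational and $q(v)=0$. The image of $dq_v$ contains every $d\chi$. These span $\fz_0^*\otimes\bar k$, since $\fz_0$ acts faithfully on $\fg$. So $dq_v$ is surjective.

Lift $v$ to a cocycle. Apply the implicit function theorem at $(s,w)=(0,v)$ to
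\[s^{-2}\Psi(sw)=q(w)+O(s).\]
It gives zeros of $\Psi$, arbitrarily close to $0$, at which $d\Psi$ is surjective. These are smooth points of $\Hom(\Gamma,\bG)$.

\emph{Step 3: reaching a full representation.} Let $\mathbf R$ be the restriction of scalars of $\Hom(\Gamma,\bG)$ to $\Qp$. It is geometrically irreducible by Li's theorem. So every neighbourhood of a smooth point in $\mathbf R(\Qp)$ is Zariski dense. Fullness is a Zariski open condition on $\mathbf R$, and it remains to see that it holds somewhere.

Choose two generators of $\fg$ as a Lie algebra over $\Qp$. Map $\Gamma$ onto the group generated by the exponentials of small multiples of them. The $\Qp$-span of the adjoint image is a closed algebra. Taking logarithms, we see that it contains $\operatorname{ad}\fg$. By Burnside's theorem it is $\End_k(\fg)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proof}

\subsection{The invariant function}\label{sub-A}

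\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\iota$ of type (a) in Lemma \ref{subgroups}, and put $\rho_0=\iota\circ\rho_P$. By Proposition \ref{sl2}, the representation $\Ad\rho_0$ is straight, and $\ell(\Ad\rho_0(\gamma))=2\ell(\rho_P(\gamma))$. By Proposition \ref{rigid}, there is an open neighbourhood of $\rho_0$ in $\Hom(\Gamma,G)$ in which the elliptic simple curves are exactly those of $P$, up to orientation.

The elements of finite order in $G$ have bounded order, so they form a closed set. We may therefore shrink the neighbourhood so that the curves of $P$ have infinite order throughout it. Its full representations form an open set, which is non-empty by Proposition \ref{flexible}. They have dense image by Lemma \ref{dense}. Let $U\subset X^{\rm dense}$ be the union of the $\Mod(\Sigma)$-translates of the image of this set.

For $\rho\in U$, the unoriented elliptic simple curves form a pants decomposition $P(\rho)$. It is locally constant in $\rho$ and equivariant under $\Mod(\Sigma)$. Put
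\[f(\rho)=\sum_{c\in P(\rho)}\tr\Ad\rho(c).\]
Each trace is independent of the orientation, since $\Ad$ preserves the Killing form. So $f$ is well defined, analytic and invariant.

Locally, $f$ comes from a regular function on $\Hom(\Gamma,\bG)$, given by the same formula with a fixed pants decomposition. This function is not constant. Indeed, the decomposition contains a non-separating curve, and some $\phi:\Gamma\to\Z$ is non-zero on it. For a non-trivial cocharacter $\xi$ of $\bG$, the value at $\gamma\mapsto\xi(z)^{\phi(\gamma)}$ is a sum of powers of $z$, not all with exponent $0$. As $\Hom(\Gamma,\bG)$ is irreducible, the fibres of this function have smaller dimension. Hence the fibres of $f$ have measure zero.

If the action on an invariant subset of $U$ is ergodic, then $f$ is almost everywhere constant on it. So that subset has measure zero.
\end{proof}

\subsection{Rank at least two}\label{sub-B}

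The deduction of proper discontinuity from a lower bound on lengths follows \cite{La} and \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Take $(\iota,V)$ of type (b) or (c) in Lemma \ref{subgroups}. In case (b), put $\rho_0=\iota\circ\rho$ with $\rho$ as in Proposition \ref{sl3}. Then
\[N_{V\rho_0}(x,y)\asymp N_\rho(x,y)N_\rho(y,x).\]
In case (c), put $\rho_0=\iota\circ(\rho_P,\rho_Q)$ as in Corollary \ref{pair}. Then
\[N_{V\rho_0}(x,y)\asymp\bigl(N_{\rho_P}(x,y)N_{\rho_Q}(x,y)\bigr)^m.\]
The reverse of a simple curve is simple. So in both cases $V\rho_0$ is straight, and there is $\eta>0$ with $\ell(V\rho_0(\gamma))\geq\eta|\gamma|$ for all simple $\gamma$. By Proposition \ref{rigid}, this inequality holds throughout a neighbourhood of $\rho_0$. By Proposition \ref{flexible} and Lemma \ref{dense}, the neighbourhood contains Zariski dense representations.

Let $\Omega\subset X$ be the set of points having a neighbourhood on which $\ell(V\rho(\gamma))/|\gamma|$ has a positive lower bound, uniformly in $\rho$ and in the simple curve $\gamma$. It is open, and we have just seen that it is non-empty. It is invariant, because a mapping class permutes the simple curves and changes their lengths by a bounded factor.

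Let $K\subset\Omega$ be compact. Submultiplicativity bounds $\ell(V\rho(\gamma))/|\gamma|$ from above, locally uniformly in $\rho$. So there is a constant $C$ with
\[C^{-1}|\gamma|\leq\ell(V\rho(\gamma))\leq C|\gamma|\qquad(\rho\in K,\ \gamma\text{ simple}).\]
If $\rho$ and $\rho\circ\varphi$ both lie in $K$, then $|\varphi(\gamma)|\leq C^2|\gamma|$ for all simple $\gamma$. Apply this to a finite filling system of simple curves. There are finitely many possibilities for its image under $\varphi$, and its stabilizer in $\Mod(\Sigma)$ is finite \cite[\S2.3]{FM}. So there are finitely many such $\varphi$.
\end{proof}

\subsection{Rank one}\label{sub-C}

We use Stallings' classical transversality argument for actions on trees.

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
The group $G$ acts on its Bruhat--Tits tree with compact stabilizers. After subdividing, we may assume it acts without inversions. Given $\rho$, choose an equivariant map from $\HH$ to the tree which is transverse to the midpoints of the edges. The preimage of the midpoints descends to a finite union of disjoint embedded circles in $\Sigma$.

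If one of these circles is essential, its class fixes an edge. Suppose instead that they all bound discs. The complement of the lifted discs in $\HH$ is connected and $\Gamma$-invariant, and its image avoids the midpoints. So $\rho(\Gamma)$ fixes a vertex. In both cases some simple curve $c$ is elliptic.

The element $\rho(c)$ lies in a profinite group, so $\rho(c)^{m!}\to1$. Let $\tau_c$ be the Dehn twist along $c$. Up to conjugacy, $\rho\circ\tau_c^m$ is obtained from $\rho$ in one of two ways. If $c$ separates, one conjugates the group of one side by $\rho(c)^{\pm m}$. If not, one multiplies the image of the stable letter by $\rho(c)^{\pm m}$. Hence $\rho\circ\tau_c^{m!}\to\rho$ in $X$. Since $\tau_c$ has infinite order, every neighbourhood of $\rho$ meets its translates by infinitely many mapping classes.
\end{proof}

\begin{thebibliography}{FLSS}

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

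\bibitem[CJ]{CJ} S.~Cantat and S.~U.~Jang, \emph{Orbits of automorphism groups of affine surfaces over $p$-adic fields}, arXiv:2410.08579.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLSS]{FLSS} D.~Fisher, M.~Larsen, R.~Spatzier and M.~Stover, \emph{Character varieties and actions on products of trees}, Israel J. Math. 225 (2018).

\bibitem[Gl]{Gl} Y.~Glasner, \emph{A zero-one law for random subgroups of some totally disconnected groups}, Transform. Groups 14 (2009).

\bibitem[Go1]{Go84} W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[Go2]{Go97} W.~Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997).

\bibitem[Go3]{Go06} W.~Goldman, \emph{Mapping class group dynamics on surface group representations}, Proc. Sympos. Pure Math. 74 (2006).

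\bibitem[Go4]{Go13} W.~Goldman, \emph{Bulging deformations of convex $\mathbb{RP}^2$-manifolds}, arXiv:1302.0777.

\bibitem[Ja]{Ja} S.~U.~Jang, \emph{Tropical dynamics of Markov surfaces}, arXiv:2306.11357.

\bibitem[KP]{KP} I.~Kim and P.~Pansu, \emph{Flexibility of surface groups in classical simple Lie groups}, J. Eur. Math. Soc. 17 (2015).

\bibitem[Ku]{Ku} M.~Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. 2 (1951).

\bibitem[La]{La} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Li]{Li} J.~Li, \emph{The space of surface group representations}, Manuscripta Math. 78 (1993).

\bibitem[Lin]{Lin} Y.~Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.

\bibitem[MW]{MW} J.~March\'e and M.~Wolff, \emph{The modular action on $\mathrm{PSL}_2(\mathbb R)$-characters in genus 2}, Duke Math. J. 165 (2016).

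\bibitem[Mi]{Mi} Y.~Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb C)$ characters}, Israel J. Math. 193 (2013).

\bibitem[PX]{PX} D.~Pickrell and E.~Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. 77 (2002).

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pr]{Pr} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).

\bibitem[Re]{Re} U.~Remfort-Aurat, \emph{Simple-stable representations of surface groups in $\mathrm{PU}(2,1)$}, arXiv:2605.28891.

\bibitem[TW]{TW} N.~Tholozan and T.~Wang, \emph{Simple Anosov representations of closed surface groups}, arXiv:2307.02934.

\bibitem[Ts]{Ts} K.~Tsouvalas, \emph{Nonarchimedean discrete groups and quasi-isometric doubles of free groups}, arXiv:2610.16291.

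\bibitem[Wan]{Wan} X.~Wan, \emph{Ergodicity of the mapping class group action on components with small nonzero Euler number}, arXiv:2611.34353.

\end{thebibliography}

\end{document}
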